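\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\sign}{sign}

\title{Community Detection in the Sparse Stochastic Block Model:\\ A short proof of the optimal rate of recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chin, Rao and Vu that a spectral algorithm recovers the blocks of a sparse stochastic block model at the optimal exponential rate. The hard part of that theorem is a bound on the norm of a trimmed random graph. We derive it from a single union bound, with no light and heavy pairs, no discrepancy lemma and no factorization theorem. The argument extends to any fixed number of blocks.
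\end{abstract}

\section{Introduction}

The stochastic block model is the standard test case for community detection. In its basic form, the vertex set is the union of two hidden blocks $V_1,V_2$ with $n$ vertices each. Pairs of vertices are joined independently, with probability $a/n$ inside a block and $b/n$ across, where $a>b$. One sees the graph and looks for the blocks.

Early work, such as \cite{BCLS,McS}, aimed at exact recovery in denser graphs. When $a$ and $b$ are constants, a positive fraction of the vertices are isolated, and one has to allow errors.

\begin{definition}
A partition of the vertices into sets $V_i'$ is $\gamma$-correct if, after renumbering these sets, $|V_i\cap V_i'|\ge(1-\gamma)n$ for every $i$.
\end{definition}

Coja-Oghlan \cite{CO} found such a partition when $(a-b)^2/(a+b)$ exceeds a large multiple of $\log(a+b)$. Chin, Rao and Vu \cite[Theorem 1.3]{CRV} removed this logarithm. Their dependence on $\gamma$ is optimal up to the constant, by \cite{ZZ}.

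\begin{theorem}[Chin, Rao and Vu]\label{thm:CRV}
For suitable absolute constants $C_0,C_1$, and all constants $a>b>C_0$ and $\gamma>0$ with
$$\frac{(a-b)^2}{a+b}\ge C_1\log\frac1\gamma,$$
a simple spectral algorithm finds a $\gamma$-correct partition with probability $1-o(1)$.
\end{theorem}

The purpose of this paper is to give a simpler proof. We obtain the following non-asymptotic form, in which $a$ and $b$ may depend on $n$.

\begin{theorem}\label{thm:main}
Let $0\le b<a\le n$, and suppose that $R:=(a-b)^2/(a+b)$ is at least a large absolute constant $C$. With probability at least $1-5/n$, the spectral algorithm of Section~\ref{sec:two} misplaces at most $8e^{-R/8}n$ vertices.
\end{theorem}

Theorem~\ref{thm:CRV} follows with $C_1=\max(32,C/\log2)$. Indeed, if $\gamma\le1/2$ then $R\ge C$ and $8e^{-R/8}\le8\gamma^4\le\gamma$, while if $\gamma>1/2$ every bisection is $\gamma$-correct. We also recover \cite[Corollary 1.4]{CRV}: for small $\gamma$, the condition $R\ge8.1\log(2/\gamma)$ already gives $R\ge C$ and $8e^{-R/8}\le\gamma$.

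The same lemmas handle $k$ blocks of size $n$. Here, following \cite{CRV}, the edge probabilities are $a/N$ and $b/N$, where $N=kn$.

\begin{theorem}\label{thm:multi}
Fix $k\ge2$. Let $0\le b<a\le N$ and $0<\gamma\le1/2$ satisfy $(a-b)^2\ge C_2k^2a\log(1/\gamma)$, where $C_2$ is a large absolute constant. Then a polynomial time spectral algorithm finds a $\gamma$-correct partition with probability at least $1-9/N$.
\end{theorem}

This is \cite[Theorem 1.5]{CRV} for $\gamma\le1/2$. No range of $\gamma$ is stated there, but that proof, like ours, needs $(a-b)^2/(k^2a)$ to be large.

Let us compare our proof with earlier ones. The main difficulty in Theorem~\ref{thm:CRV} is an estimate of Feige and Ofek \cite{FO}: after its vertices of high degree are deleted, a random graph of expected degree $d$ is within $O(\sqrt d)$ of its expectation in spectral norm. The proofs in \cite{FO,CRV} follow Kahn and Szemer\'edi \cite{FKS}. They treat the light pairs of coordinates by a net argument, prove a discrepancy property by another union bound, and then sum over the heavy pairs, which in \cite{CRV} takes six cases. Le, Levina and Vershynin \cite{LLV} gave a different proof of a more general estimate, using Grothendieck--Pietsch factorization and an iterated decomposition of the graph. Related bounds come from counting non-backtracking walks \cite{BBK}.

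Other analyses of spectral methods with exponential error rates, such as \cite{YP,GMZZ,LZ,Zha,LWY}, also rely on an estimate of this kind. Several of them reach the sharp constant in the exponent, which we do not attempt. Semidefinite programming gives a non-spectral route, with a polynomial rate via Grothendieck's inequality \cite{GV} and an exponential rate after further work \cite{FC}. Recently Dharmawan and Chin \cite{DC} proposed dropping both the deletion and the correction step of \cite{CRV}. Their derivation of the rate uses a relation fitted to experiments on dense graphs, so it does not give a proof of Theorem~\ref{thm:CRV}.

Our main contribution is a one-page proof of the Feige--Ofek estimate. We expand the quadratic form so that every term pairs a $\{0,\pm1\}$-vector with an integer vector \emph{supported inside it}. There are so few pairs of this shape that one application of Bennett's inequality controls them all, at every scale (Lemma~\ref{lem:union}). To our knowledge this step is new. The surrounding ideas are not. Rounding a test vector and cutting it into $\{0,\pm1\}$ layers appear in Bilu and Linial \cite[Lemma 3.3]{BL}, who compare the layers two at a time and lose a logarithm. Using the degree bound for coordinates whose ratio exceeds $\sqrt d$ is part of the argument of \cite{FKS,FO}. For the correction step we iterate a majority vote, in the tradition of \cite{AK,YP,LZ,WZS}. This avoids the edge splitting of \cite{CRV} and the conditioning that comes with it. Apart from elementary probability and linear algebra, Bennett's inequality is the only result we quote.

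Section~\ref{sec:two} presents the algorithm and reduces Theorem~\ref{thm:main} to two steps, which are proved in Sections~\ref{sec:first} and~\ref{sec:second}. Section~\ref{sec:multi}, which the main theorem does not need, proves Theorem~\ref{thm:multi}.

\section{Two communities}\label{sec:two}

Put $N=2n$, $d=a+b$ and $\theta=a-b$. Then $R=\theta^2/d\le\theta\le d$, so all three quantities are large. Let $\sigma$ be the vector equal to $1$ on $V_1$ and $-1$ on $V_2$, and let $J$ be the all-ones matrix. The adjacency matrix $A$ satisfies
$$\E A=\frac dNJ+\frac\theta N\sigma\sigma^T-\frac anI.$$
We write $\|\cdot\|$ for the Euclidean and spectral norms. For a matrix $X$, we obtain $X_U$ by setting to zero the rows and columns outside $U$.

\begin{figure}[H]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
{\bf Spectral Step.}
\begin{enumerate}
\item Given $A$ and $d$, let $U$ be the set of vertices of degree at most $20d$.
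\item Form $M=A_U-\frac dNJ$.
\item Return an eigenvector $x$ for the largest eigenvalue of $M$, scaled so that $\|x\|^2=N$.
\end{enumerate}
\end{minipage}}
\caption{Spectral Step}
\end{figure}

The matrix $M$ is a rank one signal plus noise:
\begin{equation}\label{eq:M}
M=\frac\theta N\sigma\sigma^T+F,\qquad F:=A_U-\E A-\frac anI.
\end{equation}
We measure progress by $\err(x):=\frac14\|x-\sigma\|^2$. For a $\pm1$ vector, this is the number of wrong labels. Whenever $\|x\|^2=N$,
\begin{equation}\label{eq:err}
\sigma^Tx=N-2\err(x).
\end{equation}

\begin{theorem}\label{thm:step1}
With probability at least $1-5/N$, we have $\|F\|\le\theta/50$, and the output of {\bf Spectral Step} satisfies $\err(x)\le N/50$ for one of the two numberings of the blocks.
\end{theorem}

The second step makes the error exponentially small. It reuses the matrix $M$.

\begin{figure}[H]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
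{\bf Correction.}
\begin{enumerate}
\item Repeat $\lceil\log_2N\rceil$ times: replace $x$ by $\sign(Mx)$, taken coordinatewise, with $\sign(0)=1$.
\item Return $V_1'=\{i:x(i)=1\}$ and $V_2'=\{i:x(i)=-1\}$.
\end{enumerate}
\end{minipage}}
\caption{Correction}
\end{figure}

\begin{lemma}\label{lem:step2}
With probability at least $1-4/N$, the following holds for both numberings of the blocks. If $\|F\|\le\theta/50$, then {\bf Correction}, started from any $x$ with $\|x\|^2=N$ and $\err(x)\le N/32$, misplaces at most $4e^{-R/8}N$ vertices.
\end{lemma}

Since $N=2n$, these two statements together give Theorem~\ref{thm:main}.

\section{First step: Proof of Theorem~\ref{thm:step1}}\label{sec:first}

We use two standard consequences of Bennett's inequality \cite[Section 2.7]{BLM}. Let $X$ be a sum of independent centered random variables, each at most $L$ in absolute value, with $\Var X\le v$. Then for $h>0$,
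\begin{align}
\Prob(|X|\ge h)&\le2\Big(\frac{ev}{Lh}\Big)^{h/L},\label{eq:bennett}\\
\Prob(|X|\ge h)&\le2\exp\Big(-\frac{3h^2}{8v}\Big)\qquad\text{if }Lh\le v.\label{eq:bernstein}
\end{align}

In Sections~\ref{sec:norm} and~\ref{sec:bad}, $A$ may be the adjacency matrix of any random graph on $N$ vertices with independent edges, edge probabilities at most $2d/N$ and expected degrees at most $d$, where $d\ge3$. As above, $U$ is the set of vertices of degree at most $20d$. The other vertices are called \emph{deleted}. Let $E=A-\E A$.

\subsection{Bounding the norm}\label{sec:norm}

\begin{lemma}\label{lem:norm}
With probability at least $1-1/N$, we have $\|E_U\|\le3400\sqrt d$.
\end{lemma}

Randomness enters only through the next lemma, which makes no reference to $U$.

\begin{lemma}\label{lem:union}
With probability at least $1-1/N$, the following holds. For every $s\in\{0,\pm1\}^N$ with $m\ge1$ nonzero coordinates, and every $y\in\mathbb Z^N$ with $\|y\|^2\le16N$ that vanishes wherever $s$ does,
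$$|y^TEs|\le200\,m\Big(\|y\|_\infty+\sqrt d\,(N/m)^{1/4}\Big).$$
\end{lemma}

\begin{proof}
Fix $m$. Since $\|y\|_1\le\sqrt m\,\|y\|\le4N$, the number of pairs $(s,y)$ is at most
$$\binom Nm4^m\binom{4N+m}m\le\Big(\frac{20e^2N^2}{m^2}\Big)^m\le\Big(\frac{4N}m\Big)^{4m}.$$
For one such pair, $y^TEs=\sum_{i<j}\big(y(i)s(j)+y(j)s(i)\big)E_{ij}$ has variance at most
$\frac{2d}N\cdot2\|y\|^2\|s\|^2\le v:=64dm$. Its terms are bounded by $L:=2\|y\|_\infty+2\sqrt d\,(N/m)^{1/4}$. With $h=100mL$,
$$\frac{ev}{Lh}=\frac{64ed}{100L^2}\le\frac12\sqrt{\frac mN}.$$
By \eqref{eq:bennett}, the pair violates the claim with probability at most $2(m/4N)^{50m}$. The total failure probability is at most
$$2\sum_{m=1}^N\Big(\frac m{4N}\Big)^{46m}\le\frac2N\sum_{m\ge1}m4^{-m}<\frac1N.$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
Assume the conclusion of Lemma~\ref{lem:union}. Let $x$ be supported in $U$ with $\|x\|^2=N$. We must show that $|x^TEx|\le3400\sqrt d\,N$.

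As $E$ has zero diagonal, $x^TEx$ is affine in each coordinate. We can therefore round the non-integer coordinates up or down, one at a time, without decreasing its absolute value. This gives $z\in\mathbb Z^N$, supported in $U$, with $\|z\|^2\le4N$ and $|z^TEz|\ge|x^TEx|$.

Cut $z$ into layers. For $t=1,2,\dots$, let $s_t(i)=\sign z(i)$ if $|z(i)|\ge t$, and $s_t(i)=0$ otherwise. Then $z=\sum_ts_t$, and the size $m_t$ of the support of $s_t$ satisfies
$$m_t\le\frac{4N}{t^2},\qquad\sum_tt\,m_t\le\|z\|^2\le4N.$$
By the symmetry of $E$,
$$z^TEz=\sum_ty_t^TEs_t,\qquad y_t:=s_t+2\sum_{r>t}s_r.$$
The supports of the layers are nested, so $y_t$ vanishes wherever $s_t$ does. Also $|y_t(i)|\le2|z(i)|$, so $\|y_t\|^2\le16N$.

Write $y_t=y_t'+y_t''$, where $y_t'$ keeps the coordinates with $|z(i)|\le t\sqrt d$ and $y_t''$ keeps the rest. Then $\|y_t'\|_\infty\le2t\sqrt d$, and Lemma~\ref{lem:union} gives
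\begin{align*}
\sum_t|(y_t')^TEs_t|&\le200\sqrt d\sum_t\big(2t\,m_t+N^{1/4}m_t^{3/4}\big)\\
&\le200\sqrt d\,N\Big(8+4^{3/4}\sum_tt^{-3/2}\Big)\le3200\sqrt d\,N.
\end{align*}
A coordinate $i$ occurs in $y_t''$ for at most $|z(i)|/\sqrt d$ values of $t$. It then lies in $U$, so $|(Es_t)(i)|\le20d+d$. Hence
$$\sum_t|(y_t'')^TEs_t|\le\sum_i\frac{|z(i)|}{\sqrt d}\cdot2|z(i)|\cdot21d\le168\sqrt d\,N.$$
Adding the two estimates proves the lemma.
\end{proof}

\subsection{Counting bad vertices}\label{sec:bad}

One count serves both steps of the algorithm.

\begin{lemma}\label{lem:bad}
Let $e^{-d/4}\le\epsilon\le1/2$. Suppose that each vertex $i$ is given a test which depends only on the edges at $i$ and fails with probability at most $\epsilon^2$. Call a vertex \emph{bad} if it fails its test, is deleted, or has a deleted neighbor, and \emph{good} otherwise. With probability at least $1-4/N$, at most $2\epsilon N$ vertices are bad and at most $N/(20d)$ are deleted.
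\end{lemma}

\begin{proof}
Let $D_i$ be the degree of $i$. Put $W_i=1+D_i$ if $i$ is deleted. Otherwise, let $W_i$ be $1$ if $i$ fails its test and $0$ if it passes. With $W=\sum_iW_i$, there are at most $W$ bad vertices and at most $W/(20d)$ deleted ones. So it suffices to show that $W\le2\epsilon N$.

If $D_i>20d$, then $(1+D_i)^2\le e^{3D_i-20d}$. Also $\E e^{3D_i}\le e^{(e^3-1)d}\le e^{19.5d}$. Thus
$$\E W_i\le\E W_i^2\le\epsilon^2+e^{-d/2}\le2\epsilon^2\le\epsilon.$$
For $i\ne j$, let $Z_{ij}=\E[W_i\mid A_{ij}]-\E W_i$. Given $A_{ij}$, the variables $W_i$ and $W_j$ are independent, so
$$\Cov(W_i,W_j)=\E Z_{ij}Z_{ji}\le\tfrac12\big(\E Z_{ij}^2+\E Z_{ji}^2\big).$$
For fixed $i$, the $Z_{ij}$ are the projections of $W_i-\E W_i$ onto mutually orthogonal subspaces of $L^2$, so $\sum_j\E Z_{ij}^2\le\Var W_i$. Therefore $\Var W\le2\sum_i\Var W_i\le4\epsilon^2N$. Since $\E W\le\epsilon N$, Chebyshev's inequality gives $\Prob(W>2\epsilon N)\le4/N$.
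\end{proof}

\begin{corollary}\label{cor:norm}
With probability at least $1-5/N$, we have $\|A_U-\E A\|\le3401\sqrt d$.
\end{corollary}

\begin{proof}
Write $A_U-\E A=E_U+\Delta$, where $\Delta=(\E A)_U-\E A$. Apply Lemma~\ref{lem:bad} with $\epsilon=1/2$ and tests that never fail. Then $\Delta$ has at most $N^2/(10d)$ nonzero entries, each at most $2d/N$ in absolute value, so its Frobenius norm is at most $\sqrt d$. Lemma~\ref{lem:norm} bounds $\|E_U\|$.
\end{proof}

\subsection{Bounding the angle}

We return to the two-block model. On the event of Corollary~\ref{cor:norm},
$$\|F\|\le3401\sqrt d+1\le3402\,\theta/\sqrt R\le\theta/50,$$
because $R$ is large. Let $x$ be the output of {\bf Spectral Step}, and number the blocks so that $c:=\sigma^Tx/N$ lies in $[0,1]$. By \eqref{eq:M},
$$\theta c^2+\|F\|\ge\frac{x^TMx}N\ge\frac{\sigma^TM\sigma}N\ge\theta-\|F\|.$$
Hence $c\ge c^2\ge1-1/25$, and \eqref{eq:err} gives $\err(x)\le N/50$. This proves Theorem~\ref{thm:step1}. \qed

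\section{Second step: Proof of Lemma~\ref{lem:step2}}\label{sec:second}

Let vertex $i$ pass its test if $\sigma(i)(A\sigma)(i)\ge\theta/8$. This condition does not depend on the numbering of the blocks. Its left side has mean $\theta-a/n\ge\theta-1$ and variance at most $d$. As $\theta$ is large, failure requires a deviation of at least $5\theta/6$. By \eqref{eq:bernstein} with $L=1$, this has probability at most $2e^{-25R/96}\le e^{-R/4}$. Apply Lemma~\ref{lem:bad} with $\epsilon=e^{-R/8}$. With probability at least $1-4/N$, the number $\beta$ of bad vertices satisfies
$$\beta\le2e^{-R/8}N\le N/64.$$

The rest is deterministic. Suppose that $\|x\|^2=N$ and $\err(x)\le N/32$. Since $J\sigma=0$, equations \eqref{eq:M} and \eqref{eq:err} give
$$Mx=M\sigma+M(x-\sigma)=A_U\sigma-\frac{2\theta\err(x)}N\,\sigma+F(x-\sigma).$$
At a good vertex $i$ we have $(A_U\sigma)(i)=(A\sigma)(i)$, and so
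$$\sigma(i)(Mx)(i)\ge\frac\theta8-\frac\theta{16}-|(F(x-\sigma))(i)|.$$
A good vertex can thus receive the wrong label only if $|(F(x-\sigma))(i)|\ge\theta/16$. The number of such coordinates is at most $(16/\theta)^2\|F\|^2\cdot4\err(x)\le\frac12\err(x)$. Therefore
$$\err(\sign(Mx))\le\beta+\tfrac12\err(x)\le N/32,$$
and the argument can be repeated. After $\lceil\log_2N\rceil$ rounds the error is at most $2\beta+1/32$. Being an integer, it is at most $2\beta\le4e^{-R/8}N$. This proves Lemma~\ref{lem:step2}, and with it Theorems~\ref{thm:main} and~\ref{thm:CRV}. \qed

\section{Multiple communities}\label{sec:multi}

\subsection{Overview}

For Theorem~\ref{thm:multi}, put $N=kn$, $d=a$, $\theta=(a-b)/k$ and $R=\theta^2/a$. Then $R\ge C_2\log(1/\gamma)\ge C_2\log2$ is large, and $kR\le\theta\le a/k$. Let $P$ be the orthogonal projection onto the span of the indicator vectors $\one_{V_1},\dots,\one_{V_k}$. With $U$ as before,
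$$M:=A_U-\frac bNJ=\theta P+F,\qquad F:=A_U-\E A-\frac aNI.$$
By Corollary~\ref{cor:norm}, $\|F\|\le\theta/100$ with probability at least $1-5/N$, and we work on this event. The leading eigenvectors now determine only the span of the blocks, so we search that span on a grid. The size of the grid is at least exponential in $k$, but does not depend on $n$.

\begin{figure}[H]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
{\bf Partition into $k$ blocks.}
\begin{enumerate}
\item Let $\mathcal W$ be spanned by orthonormal eigenvectors for the $k$ largest eigenvalues of $M$. Take a grid of $O_k(1)$ points forming a $0.08\sqrt n$-net of the ball of radius $\sqrt n$ in $\mathcal W$.
\item For each grid point, let $S$ index its $n$ largest coordinates. Keep $S$ if $\one_S^TM\one_S\ge0.95\,\theta n$.
\item Choose a maximal family of kept sets whose pairwise intersections have size less than $n/2$.
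\item For each chosen $S$, repeat $\lceil\log_2N\rceil$ times: replace $S$ by $\{i:(M\one_S)(i)>\theta/2\}$.
\item Assign each vertex to a resulting set that contains it, or arbitrarily if there is none.
\end{enumerate}
\end{minipage}}
\caption{Partition into $k$ blocks}
\end{figure}

\subsection{Details}

\begin{lemma}\label{lem:init}
Step 3 chooses exactly $k$ sets. They can be numbered so that $|S_\ell\triangle V_\ell|\le n/8$ for all $\ell$.
\end{lemma}

\begin{proof}
For a set $S$ of size $n$, let $\alpha=\max_\ell|S\cap V_\ell|/n$. Since $\one_S^TP\one_S=\sum_\ell|S\cap V_\ell|^2/n$,
\begin{equation}\label{eq:test}
\alpha^2-0.01\le\frac{\one_S^TM\one_S}{\theta n}\le\alpha+0.01.
\end{equation}
So each kept set shares at least $0.94n$ vertices with some block. Two kept sets meet in at least $0.88n$ vertices if this block is the same, and in at most $0.12n$ otherwise. It remains to find a kept set for each block.

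Let $u=\one_{V_\ell}$. The eigenvalues of $M$ on $\mathcal W^\perp$ are at most $\|F\|$, and $(M-\theta I)u=Fu$. Hence $u$ is within $\sqrt n/99$ of $\mathcal W$, and within $0.1\sqrt n$ of a grid point $w$. The set $S$ obtained from $w$ minimizes $\|\one_S-w\|$ among sets of size $n$, so $\|\one_S-u\|\le0.2\sqrt n$. Thus $|S\cap V_\ell|\ge0.98n$, and $S$ is kept by \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $i$ pass its test if, for every $\ell$, its number of neighbors in $V_\ell$ is within $\theta/4$ of $b/k+\theta\one_{V_\ell}(i)$. This value is within $1$ of the mean, and the variance is at most $a/k$. By \eqref{eq:bernstein} with $h=\theta/5$, the test fails with probability at most $2ke^{-3kR/200}\le\epsilon^2$, where $\epsilon=e^{-kR/200}$. By Lemma~\ref{lem:bad}, with probability at least $1-4/N$ the number $\beta$ of bad vertices satisfies
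$$2k\beta\le4k^2\epsilon n\le e^{-R/400}n\le\min(\gamma,1/8)\,n.$$
Here we used $2k\le e^k$ and took $C_2$ large.

Suppose that $\rho:=|S\triangle V_\ell|\le n/8$, and put $w=\one_S-\one_{V_\ell}$. Then $\|Pw\|_\infty\le1/8$. At a good vertex $i$,
$$\big|(M\one_S)(i)-\theta\one_{V_\ell}(i)\big|\le\frac\theta4+\frac\theta8+|(Fw)(i)|.$$
So one round of step 4 errs at a good vertex only if $|(Fw)(i)|\ge\theta/8$. The new symmetric difference has size at most $\beta+(8/\theta)^2\|F\|^2\rho\le\beta+\rho/2\le n/8$. Starting from Lemma~\ref{lem:init} and iterating as in Section~\ref{sec:second}, we end with $|S_\ell\triangle V_\ell|\le2\beta$ for every $\ell$. Step 5 assigns correctly every vertex outside these $k$ symmetric differences, so at most $2k\beta\le\gamma n$ vertices are misplaced.
\end{proof}

\end{document}
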